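\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[authoryear,square]{natbib}
\setcitestyle{aysep={},citesep={;}}
\usepackage[hidelinks]{hyperref}
\let\cite\citep

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
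\newcommand{\rk}{\operatorname{rank}}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\numberwithin{equation}{section}

\title{Trivial Monodromy and Mordell--Weil Rank Fourteen\\
for Elliptic Calabi--Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Following work of Grassi--Weigand and Burek, we study how large the Mordell--Weil group of an elliptic Calabi--Yau threefold can be. We construct a smooth, simply connected, projective Calabi--Yau threefold with a flat elliptic fibration over \(\PP^1\times\PP^1\) whose Mordell--Weil group is \(\Z^{14}\). Its Hodge numbers are \((h^{1,1},h^{2,1})=(17,1)\), and its Weierstrass equation is explicit. The largest rank previously known was twelve.

The threefold is fibred in elliptic K3 surfaces with a symplectic automorphism of order four. The coinvariant lattice of this automorphism has rank fourteen. We show that the monodromy on this lattice is trivial when an associated sextic polynomial splits into linear factors and two nondegeneracy conditions hold. The same splitting gives six sections whose blow-ups resolve the Weierstrass model. The construction is thereby reduced to one polynomial identity, which we verify by hand.
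\end{abstract}

\begingroup\small
\tableofcontents
\endgroup

\section{Introduction}
\label{sec:introduction}

The Mordell--Weil rank of a complex elliptic K3 surface is at most eighteen, and every value from zero to eighteen occurs \cite{Cox,Kuwata,Kloosterman}. For elliptic Calabi--Yau threefolds the possible ranks are not known. In F-theory this rank counts the abelian factors of the six-dimensional gauge algebra, and bounds for it were first predicted on physical grounds \cite{LeeWeigand}.

Grassi, Miranda, Paranjape, Srinivas and Weigand prove that the rank is at most \(28\). For fibrations with singular fibres over a smooth rational base other than \(\PP^2\), they prove the bound \(18\) \cite[Theorem~6.1]{GMPSW}. These bounds come from restricting the fibration to an elliptic surface. They leave open how many sections of such a surface can extend over a threefold; see \cite[Section~4.2]{Lee}. Grassi and Weigand obtained rank ten \cite{GrassiWeigand}, and Burek recently obtained rank twelve \cite[Theorem~1.1]{Burek}.

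\begin{question}
\label{q:rank}
Is there a smooth projective elliptic Calabi--Yau threefold of Mordell--Weil rank greater than twelve?
\end{question}

\subsection*{A threefold of rank fourteen}

Consider the polynomials
\begin{equation}
\label{eq:data}
\begin{aligned}
 P&=x^3-6v^4x-152v^3(1-v^6),\\
 L_1&=6v(1-11v^6)\,x-(1+188v^6+7v^{12}),\\
 L_2&=2v(1+19v^6)\,x+2v^6(47+2v^6).
\end{aligned}
\end{equation}

\begin{theorem}[Rank fourteen]
\label{thm:main}
The elliptic curve
\begin{equation}
\label{eq:main-curve}
 y^2=P+\sqrt2\,(t^4+t^{-4})L_1+\sqrt6\,(t^4-t^{-4})L_2
\end{equation}
over \(\C(t,v)\) is the generic fibre of a flat morphism \(\pi\colon X\to\PP^1\times\PP^1\) with a section, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The threefold \(X\) is smooth, projective and simply connected, and \(\omega_X\cong\OO_X\).
\item The Mordell--Weil group of \(\pi\) is isomorphic to \(\Z^{14}\).
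\item The Hodge numbers are \(h^{1,1}(X)=17\) and \(h^{2,1}(X)=1\).
\end{enumerate}
\end{theorem}

This answers Question~\ref{q:rank}. It does not determine the largest possible rank, which now lies between \(14\) and \(28\). For smooth rational bases other than \(\PP^2\), it lies between \(14\) and \(18\).

\subsection*{A criterion in terms of a split sextic}

We deduce Theorem~\ref{thm:main} from a general criterion. Let \(a,a_+,a_-\) be binary forms of degree eight on the line \(\PP^1_v\), and let \(b,b_+,b_-\) be binary forms of degree twelve. Put
\[
 P=x^3+ax+b,\qquad \ell_\pm=a_\pm x+b_\pm,\qquad f=P^2-4\ell_+\ell_-.
\]
Here \(x\) is the fibre coordinate on the total space of \(\OO_{\PP^1}(4)\).

\begin{definition}
\label{def:admissible}
The triple \((P,\ell_+,\ell_-)\) is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item There are pairwise distinct quartic forms \(x_1,\ldots,x_6\) with \(f=\prod_{j=1}^6(x-x_j)\).
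\item For each sign, \(a_\pm\) has eight simple zeros, and \(b_\pm\) vanishes at none of them.
\item The polynomials \(P,\ell_+,\ell_-\) have no common zero on the total space of \(\OO_{\PP^1}(4)\).
\end{enumerate}
\end{definition}

\begin{theorem}[The rank criterion]
\label{thm:criterion}
Let \((P,\ell_+,\ell_-)\) be admissible. Then the elliptic curve
\begin{equation}
\label{eq:general-curve}
 y^2=P+t^4\ell_++t^{-4}\ell_-
\end{equation}
over \(\C(t,v)\) is the generic fibre of a flat morphism \(\pi\colon X\to\PP^1\times\PP^1\) with a section, for which assertions \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold.
\end{theorem}

Proposition~\ref{prop:example} shows that the polynomials \eqref{eq:data}, with \(\ell_\pm=\sqrt2\,(L_1\pm\sqrt3L_2)\), form an admissible triple.

\subsection*{Relation to earlier work}

Fibre products of rational elliptic surfaces \cite{Schoen} give elliptic Calabi--Yau threefolds of rank up to nine \cite{MPT}. The examples of rank ten in \cite{GrassiWeigand} are small resolutions of fibre products studied by Namikawa. That paper also discusses Weierstrass models of rank ten found by Elkies.

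The closest earlier result is Burek's \cite{Burek}. His threefold is fibred in the K3 surfaces \(F^{(4)}\) of Kuwata and Kumar--Kuwata \cite{Kuwata,KumarKuwata}. These have equations of the shape \eqref{eq:general-curve} with \(a_+=a_-=0\). They have Picard number eighteen and two fibres of type IV, so the rank is twelve. Burek exhibits twelve sections and resolves the nodes of his Weierstrass model by blowing up six of them. We also resolve by blowing up six sections. Our general K3 fibre, however, has \(a_\pm\ne0\) and no reducible fibres. We obtain the rank from monodromy, without writing down generators.

The individual K3 surfaces \eqref{eq:general-curve} are not new. Kloosterman's surfaces of rank fifteen have this shape with \(\ell_+=\ell_-\) \cite{Kloosterman}. The quotients by \(t\mapsto it\) are the surfaces with two fibres of type III\(^*\) associated with six lines in the plane; the sextic \(f\) appears in the discriminant of a second elliptic fibration on them \cite{CMS}. The rank of the coinvariant lattice, and its algebraicity, are due to Nikulin \cite{Nikulin}. What is new here is the criterion for trivial monodromy, together with a solution of its conditions in the degrees required for a Calabi--Yau threefold.

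\subsection*{Outline of the proof}

For fixed general \(v\), equation \eqref{eq:general-curve} defines an elliptic K3 surface with the symplectic automorphism \(\sigma\colon t\mapsto it\). Its coinvariant lattice \(\Lambda\) consists of divisor classes and has rank fourteen. These classes extend to the threefold if the monodromy over \(\PP^1_v\) fixes them. The K3 surfaces degenerate in two ways:
\[
\begin{array}{c|c|c}
\text{condition on }v&\text{effect of the small resolution}&\text{local monodromy on }\Lambda\\ \hline
 x_j=x_k&\text{the singular points are resolved}&\text{trivial}\\
 a_\pm=0&\text{one node remains}&\text{reflection in a class orthogonal to }\Lambda
\end{array}
\]
Every local monodromy is therefore trivial on \(\Lambda\). Since \(\PP^1\) is simply connected, so is the global monodromy action. This gives rank at least fourteen. For equality, we restrict a \(\sigma\)-invariant section to \(t=0\) and show that it is zero.

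\paragraph{Conventions and organization.}
We work over \(\C\). A binary form of degree \(d\) is written as a polynomial in \(v\) of degree at most \(d\); its zeros include \(v=\infty\) when the degree drops. The Mordell--Weil group \(\MW\) is the group of points of the generic fibre over the function field of the base. We put \(B=\PP^1_t\times\PP^1_v\).

Section~\ref{sec:resolution} constructs the smooth threefold. Section~\ref{sec:monodromy} computes its Mordell--Weil group and proves Theorem~\ref{thm:criterion}. Section~\ref{sec:example} verifies admissibility for \eqref{eq:data} and proves Theorem~\ref{thm:main}. The polynomial expansions used there are in Appendix~\ref{app:expansions}.

\section{The Weierstrass model and its small resolution}
\label{sec:resolution}

Fix an admissible triple throughout this section and the next. The substitution \(\hx=t^2x\), \(\hy=t^3y\) turns \eqref{eq:general-curve} into
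\begin{equation}
\label{eq:weierstrass}
 \hy^2=\hx^3+(a_-+at^4+a_+t^8)\,\hx+(b_-t^2+bt^6+b_+t^{10}).
\end{equation}
The two coefficients are sections of \(\OO_B(8,8)=\omega_B^{-4}\) and \(\OO_B(12,12)=\omega_B^{-6}\). They define a projective Weierstrass model \(W\to B\) with trivial dualizing sheaf and zero section \(O\). The fibres of \(W\to B\) are integral, and the morphism is smooth along \(O\).

Write \(W_v\) for the fibre of \(W\to\PP^1_v\). In the chart \((t^{-1},t^{-4}\hx,t^{-6}\hy)\), equation \eqref{eq:weierstrass} has the same form with the signs \(+\) and \(-\) exchanged. Every local statement at \(t=0\) therefore has a counterpart at \(t=\infty\).

\begin{theorem}
\label{thm:resolution}
There is a projective small resolution \(X\to W\) with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The threefold \(X\) is simply connected, \(\omega_X\cong\OO_X\), and \(H^1(\OO_X)=H^2(\OO_X)=0\).
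\item The morphism \(\pi\colon X\to B\) is flat and has a section.
\item The morphism \(\varphi\colon X\to\PP^1_v\) has exactly sixteen critical points, all nondegenerate. One lies over \((0,v)\in B\) for each zero \(v\) of \(a_-\), and one lies over \((\infty,v)\) for each zero \(v\) of \(a_+\). The smooth fibres of \(\varphi\) are K3 surfaces.
\end{enumerate}
\end{theorem}

\subsection{Six sections and the singular points}

\begin{lemma}
\label{lem:sections}
For \(1\le j\le6\) there are sextic forms \(\rho_j^\pm\) with
\[
 (\rho_j^\pm)^2=\ell_\pm(x_j),\qquad 2\rho_j^+\rho_j^-=P(x_j).
\]
The equations
\[
 \hx=t^2x_j,\qquad \hy=\rho_j^-t+\rho_j^+t^5
\]
define a section \(D_j\subset W\) over all of \(B\).
\end{lemma}

\begin{proof}
By (A1) we have \(4\ell_+(x_j)\ell_-(x_j)=P(x_j)^2\). A common zero of the forms \(\ell_+(x_j)\) and \(\ell_-(x_j)\) would be a zero of \(P(x_j)\), contrary to (A3). These two forms of degree twelve are therefore nonzero and coprime, and their product is a square. Hence each is a square, and we can choose the signs of the square roots as stated.

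At \(x=x_j\), the right side of \eqref{eq:general-curve} equals \((\rho_j^+t^2+\rho_j^-t^{-2})^2\). The displayed values of \(\hx\) and \(\hy\) are sections of \(\OO_B(4,4)\) and \(\OO_B(6,6)\), so they define a global section.
\end{proof}

\begin{lemma}
\label{lem:local-models}
The surfaces \(W_v\) have finitely many singular points in total. Each such point \(p\) has one of the following types.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item We have \(t(p)\ne0,\infty\). Let \(I\) be the set of indices \(j\) for which \(x-x_j\) vanishes at \(p\). There are ambient analytic coordinates \((u,w,x,v)\) in which \(W\) is
\[
 uw=\prod_{j\in I}\bigl(x-x_j(v)\bigr).
\]
For \(j\in I\), the section \(D_j\) is either \(\{u=x-x_j=0\}\) or \(\{w=x-x_j=0\}\). The other sections \(D_j\) miss \(p\).
\item We have \(t=\hx=\hy=a_-=0\) at \(p\), or the corresponding equations at \(t=\infty\). In the first case there are ambient analytic coordinates \((u,w,r,\gamma)\) centred at \(p\), generating the maximal ideal \(\mathfrak m\), in which
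\[
 W=\{uw=r\gamma\},\qquad D_1=\{u=r=0\},\qquad
 a_-\equiv\gamma-r^2\pmod{\mathfrak m^3}.
\]
\end{enumerate}
There is exactly one point of type \textup{(II)} for each zero of \(a_-\) and each zero of \(a_+\).
\end{lemma}

\begin{proof}
\emph{Points with \(t\ne0,\infty\).} Let \(\Phi\) be the right side of \eqref{eq:general-curve}. At \(p\) we have \(y=\Phi=\partial_t\Phi=0\). The last two equations give
\[
 t^4\ell_+=t^{-4}\ell_-,\qquad P=-2t^4\ell_+.
\]
Thus \(\ell_+(p)\ne0\) by (A3). Choose a local square root of \(\ell_+\), and put
\[
 \eta=P+2t^4\ell_+,\qquad \zeta=2t^2\sqrt{\ell_+}\;y.
\]
Both vanish at \(p\). Since \(\partial_t\eta=8t^3\ell_+\ne0\), the functions \((\eta,\zeta,x,v)\) are local coordinates. The identity \(4t^4\ell_+\Phi=\eta^2-f\) shows that \(W\) is given by
\[
 (\eta-\zeta)(\eta+\zeta)=f.
\]
Apply (A1) and absorb the factors with \(j\notin I\) into \(\eta-\zeta\). This gives the stated equation.

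For \(j\in I\), we have \((\rho_j^+t^2+\rho_j^-t^{-2})^2=\Phi=0\) at \(p\), so \(p\in D_j\). The smooth surface \(D_j\) lies in \(\{x=x_j,\ uw=0\}\), and is therefore one of its two branches.

Singularity of \(W_v\) at \(p\) requires \(|I|\ge2\). Since the forms \(x_j\) are distinct, this leaves finitely many pairs \((x,v)\). For each pair, the equation \(\eta=0\) leaves finitely many values of \(t\).

\emph{Points with \(t=0\).} The elliptic fibre over \((0,v)\) is \(\hy^2=\hx^3+a_-\hx\). It is smooth unless \(a_-(v)=0\). In that case its only singular point is \(\hx=\hy=0\), and this point is singular on \(W_v\).

Put \(y_1=\rho_1^-t+\rho_1^+t^5\) and
\[
\begin{gathered}
 u=\hy-y_1,\qquad w=\hy+y_1,\qquad r=\hx-t^2x_1,\\
 \gamma=\hx^2+t^2x_1\hx+t^4x_1^2+a_-+at^4+a_+t^8.
\end{gathered}
\]
Subtracting from \eqref{eq:weierstrass} its value on \(D_1\) gives \(uw=r\gamma\). At \(p\) we have \((\rho_1^-)^2=b_-\ne0\) and \(d\gamma=da_-\ne0\), by (A2). Hence the differentials of \(u,w,r,\gamma\) are independent at \(p\). The congruence for \(a_-\) follows from the definition of \(\gamma\).
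\end{proof}

A singular point of \(W\) is singular on the surface \(W_v\) through it. Thus \(W\) has isolated hypersurface singularities. In particular it is normal.

\subsection{Blowing up the sections}

Define \(X\to W\) by blowing up \(D_1\), then the strict transform of \(D_2\), and so on through \(D_6\). This morphism is projective. Blowing up a divisor does nothing near a smooth point, so only the points of Lemma~\ref{lem:local-models} need attention. At points of type (I) we recover the classical simultaneous resolution of type \(A\) \cite{Brieskorn}.

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
\emph{Points of type \textup{(I)}.} We prove by induction on \(|I|\) that \(X\) is smooth over \(\PP^1_v\) above \(p\), and that the fibre of \(X\to W\) over \(p\) has dimension at most one. This is clear for \(|I|=1\).

Let \(j\) be the least element of \(I\), and put \(h=\prod_{k\in I\setminus\{j\}}(x-x_k)\). After exchanging \(u\) and \(w\) if necessary, the first nontrivial blow-up has centre \(\{u=x-x_j=0\}\). Its fibre over \(p\) is a line, and its two charts are
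\[
 \{x-x_j=ux',\ \ w=x'h\},\qquad \{u=(x-x_j)u',\ \ u'w=h\}.
\]
The first chart has coordinates \((u,x',v)\), so it is smooth over \(\PP^1_v\). The one remaining point of the exceptional line is the origin of the second chart. There the equation has the original form with \(I\setminus\{j\}\) in place of \(I\). The strict transform of each remaining \(D_k\) is \(\{u'=x-x_k=0\}\) or \(\{w=x-x_k=0\}\). The induction hypothesis applies.

\emph{Points of type \textup{(II)}.} Blowing up \(D_1=\{u=r=0\}\) gives a small resolution of the node \(uw=r\gamma\). The later blow-ups do not change it. By (A2), the function \(a_-\) is a local coordinate on \(\PP^1_v\).

In the chart \(r=ur'\), \(w=r'\gamma\), the coordinates are \((u,r',\gamma)\) and the exceptional curve is \(u=\gamma=0\). There \(a_-\equiv\gamma\) modulo \((u,\gamma)^2\), so \(\varphi\) has no critical point on this part of the curve. In the chart \(u=ru'\), \(\gamma=u'w\), the coordinates are \((r,u',w)\), the exceptional curve is \(r=w=0\), and
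\[
 a_-\equiv u'w-r^2\pmod{(r,w)^3}.
\]
The only critical point on the curve is \(u'=0\), and it is nondegenerate.

\emph{Global properties.} We have shown that \(X\to W\) is a small resolution and have found all critical points of \(\varphi\). A general \(W_v\) is a smooth Weierstrass surface with coefficients of degrees eight and twelve, hence a K3 surface. This proves (iii).

The fibres of \(\pi\) have dimension one, and \(X\) and \(B\) are smooth, so \(\pi\) is flat. The zero section avoids the singular points of \(W\) and lifts to \(X\). This proves (ii).

Smallness gives \(\omega_X\cong\OO_X\). Let \(U'\subset\PP^1_v\) be the set of regular values of \(\varphi\). Since K3 surfaces are simply connected, \(\pi_1(\varphi^{-1}U')\cong\pi_1(U')\). This group surjects onto \(\pi_1(X)\). It is generated by loops in a section of \(\varphi\), for example the curve \(O\cap\{t=0\}\cong\PP^1\). Hence \(X\) is simply connected. It follows that \(H^1(\OO_X)=0\), and Serre duality gives \(H^2(\OO_X)=0\).
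\end{proof}

The next statement is the Shioda--Tate--Wazir formula \cite{Wazir} in our situation.

\begin{corollary}
\label{cor:stw}
The group \(\MW\) is finitely generated, and \(b_2(X)=h^{1,1}(X)=\rk\MW+3\).
\end{corollary}

\begin{proof}
Theorem~\ref{thm:resolution}(i) gives \(\Pic X\cong H^2(X,\Z)\). Restriction maps \(\Pic X\) onto the Picard group of the generic fibre of \(\pi\), which is \(\Z\oplus\MW\). The kernel is generated by prime divisors that do not dominate \(B\). The fibres of \(W\to B\) are integral and \(X\to W\) is small, so each such divisor is the pullback of a curve in \(B\). The kernel is therefore \(\pi^*\Pic B\cong\Z^2\).
\end{proof}

\section{Monodromy and the Mordell--Weil group}
\label{sec:monodromy}

By Corollary~\ref{cor:stw}, a lower bound for the rank amounts to a lower bound for \(b_2(X)\). We find the required classes on a general fibre of \(\varphi\) and prove that they are invariant under monodromy.

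Let \(U\subset\PP^1_v\) be the set of \(v\) for which \(W_v\) is smooth. It has finite complement, and \(X=W\) over \(U\). For \(v\in U\), write \(S=W_v\). This is an elliptic K3 surface all of whose elliptic fibres are integral. Let \(F\) be the fibre class on \(S\); we write \(O\) for its zero section as well.

\subsection{The coinvariant lattice}

The map \(t\mapsto it\) on \eqref{eq:general-curve} is the automorphism
\[
 \sigma\colon(\hx,\hy,t,v)\longmapsto(-\hx,-i\hy,it,v)
\]
of \(W\). It has order four, preserves \(O\), and acts on each \(W_v\). Define
\[
 \Lambda=\ker\bigl(1+\sigma+\sigma^2+\sigma^3\colon H^2(S,\Z)\to H^2(S,\Z)\bigr).
\]
This is the orthogonal complement of the \(\sigma\)-invariant classes. As \(v\) varies, these lattices form a local system on \(U\). The following lemma is a case of Nikulin's results \cite{Nikulin}; we include the short proof.

\begin{lemma}
\label{lem:coinvariant}
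The lattice \(\Lambda\) has rank fourteen, lies in \(\NS(S)\), and is orthogonal to \(F\) and \(O\). It contains no class of square \(-2\).
\end{lemma}

\begin{proof}
The fixed points of \(\sigma\) and \(\sigma^2\) lie over \(t=0,\infty\). The fibre over \(t=0\) is the smooth curve \(\hy^2=\hx^3+a_-\hx\). On it, \(\sigma\) fixes the zero point and \((0,0)\), and \(\sigma^2\) fixes the four points of order at most two. The fibre over \(t=\infty\) behaves in the same way.

By the Lefschetz formula, the traces of \(\sigma,\sigma^2,\sigma^3\) on \(H^2(S,\Q)\) are \(2,6,2\). The invariant subspace has dimension \((22+2+6+2)/4=8\), so \(\Lambda\) has rank fourteen.

The form \(d\hx\wedge dt/\hy\) and the classes \(F,O\) are \(\sigma\)-invariant. Hence \(\Lambda\) is orthogonal to all three, and the Lefschetz \((1,1)\)-theorem gives \(\Lambda\subset\NS(S)\).

Suppose that \(\delta\in\Lambda\) has square \(-2\). By Riemann--Roch, \(\delta\) or \(-\delta\) is effective. An effective divisor orthogonal to \(F\) is supported on elliptic fibres. These are integral, so \(\delta\) is a multiple of \(F\). This contradicts \(\delta^2=-2\).
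\end{proof}

\subsection{Triviality of the monodromy}

\begin{proposition}
\label{prop:monodromy}
The group \(\pi_1(U)\) acts trivially on \(\Lambda\).
\end{proposition}

\begin{proof}
The group is generated by loops around the points \(v_0\in\PP^1\setminus U\). Let \(T\) be the monodromy of such a loop on \(H^2(S,\Z)\), where \(S\) is a fibre near \(v_0\). If \(a_+(v_0)a_-(v_0)\ne0\), then \(\varphi\) is smooth over \(v_0\) by Theorem~\ref{thm:resolution}(iii), and \(T=1\).

Otherwise \(\varphi\) has one or two nondegenerate critical points over \(v_0\). At most one lies over \(t=0\), and at most one lies over \(t=\infty\). Denote the vanishing cycles that occur by \(\delta_-\) and \(\delta_+\), respectively. They have square \(-2\), and are represented by spheres in \(\{|t|<1\}\) and \(\{|t|>1\}\), respectively. The Picard--Lefschetz formula \cite[Section~3.2]{Voisin} gives
\[
 T(h)=h+\sum_\delta(h\cdot\delta)\,\delta,
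\]
where the sum runs over these one or two orthogonal classes. We show that each of them is \(\sigma\)-invariant.

Since \(\sigma\) acts on the family over \(U\), it commutes with \(T\). It therefore preserves the \((-1)\)-eigenspace of \(T\), which is spanned by the vanishing cycles. It also preserves the disjoint open sets \(\{|t|<1\}\) and \(\{|t|>1\}\). When both cycles occur, this gives \(\sigma\delta_-\cdot\delta_+=\sigma\delta_+\cdot\delta_-=0\). In every case \(\sigma\delta=\pm\delta\) for each vanishing cycle \(\delta\).

If \(\sigma\delta=-\delta\), then \(\delta\in\Lambda\), contrary to Lemma~\ref{lem:coinvariant}. Hence \(\sigma\delta=\delta\). Each vanishing cycle is thus orthogonal to \(\Lambda\), and \(T\) fixes \(\Lambda\) pointwise.
\end{proof}

\begin{corollary}
\label{cor:lower-bound}
We have \(\rk\MW\ge14\).
\end{corollary}

\begin{proof}
We use Deligne's global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Deligne}. For a morphism from a smooth projective variety, it states that every rational class on a general fibre which is invariant under monodromy is the restriction of a rational class on the total space.

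By Proposition~\ref{prop:monodromy}, the image of \(H^2(X,\Q)\to H^2(S,\Q)\) contains \(\Lambda\otimes\Q\). It also contains \(F\) and \(O\), which span a nondegenerate plane orthogonal to \(\Lambda\). The image therefore has dimension at least sixteen. The kernel contains the nonzero class of \(S\) itself. Thus \(b_2(X)\ge17\), and Corollary~\ref{cor:stw} applies.
\end{proof}

\subsection{Invariant sections}

The automorphism \(\sigma\) acts on \(\MW\) by a group automorphism. The coinvariant lattice accounts for its nontrivial characters. To determine the rank exactly, we must exclude invariant sections.

\begin{lemma}
\label{lem:invariant-sections}
If \(R\in\MW\) is \(\sigma\)-invariant, then \(2R=0\).
\end{lemma}

\begin{proof}
Write \(W^t\) for the fibre of \(W\to\PP^1_t\). The surface \(W^0\) is given by \(\hy^2=\hx^3+a_-\hx\). It is normal, and its generic elliptic fibre is smooth. Restriction to that generic fibre is a homomorphism on \(\MW\).

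The restriction of \(R\) is fixed by \((\hx,\hy)\mapsto(-\hx,-i\hy)\). It is therefore zero or the point \((0,0)\) of order two. After replacing \(R\) by \(2R\), we may assume that the restriction is zero. We must then show that \(R=0\).

Let \(\overline R\subset W\) be the closure of \(R\). We first prove that this divisor is Cartier near \(W^0\). The singular points of \(W\) on \(W^0\) are the nodes \(uw=r\gamma\) of Lemma~\ref{lem:local-models}(II), and \(\sigma\) fixes each of them. The analytic local class group of such a node is infinite cyclic, generated by \(D_1=\{u=r=0\}\). The formulas of Lemma~\ref{lem:sections} give \(\sigma D_1=\{w=r=0\}\). Hence \(D_1+\sigma D_1\) is the divisor of \(r\), and \(\sigma\) acts on the local class group by \(-1\). The invariant divisor \(\overline R\) has class zero there, as claimed.

The self-intersection of \((\overline R-O)|_{W^t}\) is consequently independent of \(t\) near zero. For \(t=0\), this divisor has no horizontal part, because \(R\) restricts to zero. The elliptic fibres of \(W^0\) are integral, so the divisor is a combination of fibres and has square zero.

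Suppose that \(R\ne0\). For general \(t\), the surface \(W^t\) is a smooth elliptic K3 surface. The divisors \(\overline R\) and \(O\) cut out distinct sections \(R_t\) and \(O_t\) on it. Then
\[
 (R_t-O_t)^2=-4-2R_t\cdot O_t<0,
\]
which is a contradiction.
\end{proof}

\subsection{Completion of the proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Theorem~\ref{thm:resolution} gives the fibration and assertion (i).

\emph{The Mordell--Weil group.} For \(v\in U\), restriction defines a \(\sigma\)-equivariant homomorphism from \(\MW\) to the Mordell--Weil group \(\MW(S)\) of \(S=W_v\). A nonzero section restricts to zero for only finitely many \(v\). Since \(\MW\) is countable, we can choose \(v\) so that the homomorphism is injective.

All elliptic fibres of \(S\) are integral. Hence there is an equivariant isomorphism
\[
 \MW(S)\cong\NS(S)/\langle F,O\rangle
\]
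\cite[Theorem~1.3]{Shioda}. The lattice \(\langle F,O\rangle\) is unimodular, so this quotient is torsion-free. Thus \(\MW\) is torsion-free.

By Lemma~\ref{lem:invariant-sections}, \(\MW\) has no nonzero \(\sigma\)-invariant element. It is therefore annihilated by \(1+\sigma+\sigma^2+\sigma^3\). The kernel of this operator on \(\MW(S)\otimes\Q\) is \(\Lambda\otimes\Q\), so \(\rk\MW\le14\). Corollary~\ref{cor:lower-bound} now gives \(\MW\cong\Z^{14}\).

\emph{The Hodge numbers.} Corollary~\ref{cor:stw} gives \(h^{1,1}(X)=17\). Each nondegenerate critical point of \(\varphi\) lowers the Euler characteristic of its fibre by one. By Theorem~\ref{thm:resolution}(iii),
\[
 2\bigl(h^{1,1}(X)-h^{2,1}(X)\bigr)=\chi_{\mathrm{top}}(X)=2\cdot24-16=32.
\]
Hence \(h^{2,1}(X)=1\).
\end{proof}

\section{An admissible triple}
\label{sec:example}

We now verify Definition~\ref{def:admissible} for the polynomials \eqref{eq:data}. Their coefficients are regarded as binary forms of degrees eight and twelve. The calculation is shortest in the variables
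\[
 z=v^6,\qquad s=1-z,\qquad \xi=vx,
\]
in which
\begin{equation}
\label{eq:short-data}
\begin{aligned}
 v^3P&=\xi^3-6z\xi-152zs,\\
 L_1&=6(1-11z)\xi-(1+188z+7z^2),\\
 L_2&=2(1+19z)\xi+2z(47+2z).
\end{aligned}
\end{equation}

\begin{proposition}
\label{prop:example}
Put \(\ell_\pm=\sqrt2\,(L_1\pm\sqrt3L_2)\). Then \((P,\ell_+,\ell_-)\) is admissible. The six roots of \(f=P^2-8(L_1^2-3L_2^2)\) are
\begin{equation}
\label{eq:roots}
 x_{\lambda,\epsilon}=4\lambda v^3-4\lambda^2v+\epsilon\,(4v^2-\lambda-\lambda^2v^4),
 \qquad \lambda^3=1,\quad \epsilon^2=2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Condition \textup{(A1)}.} Define
\[
 G_0=x^3+138v^4x+136v^3s,\qquad G_1=2\,(6\xi^2+6s\xi-s^2+98z).
\]
Appendix~\ref{app:expansions} verifies the two identities
\begin{align}
 \prod_{\lambda^3=1}(x-x_{\lambda,\epsilon})&=G_0-\epsilon G_1,
 \label{eq:identity-one}\\
 P^2-G_0^2+2G_1^2&=8(L_1^2-3L_2^2).
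 \label{eq:identity-two}
\end{align}
Multiplying \eqref{eq:identity-one} over the two values of \(\epsilon\) gives \(G_0^2-2G_1^2\). This equals \(f\) by \eqref{eq:identity-two}. The six quartic forms \eqref{eq:roots} are distinct, since their constant terms \(-\epsilon\lambda\) are distinct.

\emph{Condition \textup{(A2)}.} Put \(\kappa_\pm=2\mp\sqrt3\). Then \(\kappa_\pm>0\), \(\kappa_\pm^2=7\mp4\sqrt3\) and \(\kappa_\pm^3=26\mp15\sqrt3\). Collecting terms in \eqref{eq:data} gives
\[
 a_\pm=\sqrt2\,(6\pm2\sqrt3)\,v\,(1-\kappa_\pm^3z),\qquad
 b_\pm=-\sqrt2\,(1+94\kappa_\pm z+\kappa_\pm^2z^2).
\]
The degree-eight form \(a_\pm\) has simple zeros at \(v=0\), at \(v=\infty\), and at the six points with \(z=\kappa_\pm^{-3}\). The degree-twelve form \(b_\pm\) is nonzero at \(v=0\) and \(v=\infty\). It is negative when \(z\) is real and positive, so it is also nonzero at the other six points.

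\emph{Condition \textup{(A3)}.} Over \(v=0\) and \(v=\infty\) we have \(a_\pm=0\) and \(b_\pm\ne0\), so \(\ell_\pm\) has no zero there. Elsewhere, a common zero of \(\ell_+\) and \(\ell_-\) satisfies \(L_1=L_2=0\). Eliminating \(\xi\) from \eqref{eq:short-data} gives
\[
 0=12z(1-11z)(47+2z)+2(1+19z)(1+188z+7z^2)=2(1+z)(1+488z+z^2).
\]
At each of these three values of \(z\), the equation \(L_2=0\) gives
\[
 \xi=-\frac{z(47+2z)}{1+19z}.
\]
For \(z=-1\) we obtain \(\xi=-5/2\) and \(v^3P=-125/8-15+304\ne0\).

The two roots of \(1+488z+z^2\) are real. One lies in the interval \((-1/19,0)\), and the other is less than \(-47/2\). In both cases \(z<0\) and \(\xi>0\). All three terms of \(v^3P\) in \eqref{eq:short-data} are then positive, so \(P\ne0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the triple of Proposition~\ref{prop:example}, equation \eqref{eq:general-curve} is equation \eqref{eq:main-curve}. Apply Theorem~\ref{thm:criterion}.
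\end{proof}

\begin{remark}
\label{rem:squares}
The following observation explains the choice of roots; it is not needed for the proof. Let \(x_1,\ldots,x_6\) have sum zero, and put \(f=\prod_j(x-x_j)\). There is a unique \(P=x^3+ax+b\) for which \(P^2-f\) has degree at most two in \(x\). The discriminant of this quadratic is a symmetric form of degree ten in the \(x_j\).

If \(x_1+x_2+x_3=0\), then \(f\) is a product of two cubics without quadratic terms. In that case \(P\) is their average and \(P^2-f\) is the square of a linear polynomial. The discriminant is therefore a constant times the product of the ten sums \(x_j+x_k+x_6\), with \(j<k\le5\). So \(P^2-f\) factors into linear factors when all ten sums are squares.

With \(y_j=x_j+x_6/2\), this is the classical Diophantine problem of finding five quantities whose pairwise sums are squares. The roots \eqref{eq:roots} solve it in quartic forms, since
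\[
\begin{gathered}
 \sum_\lambda x_{\lambda,\epsilon}=12\epsilon v^2,\\
 12\epsilon v^2-x_{\lambda,\epsilon}+x_{\mu,-\epsilon}
 =\epsilon(\lambda+\mu)\bigl(1+\epsilon(\lambda-\mu)v+\lambda\mu v^2\bigr)^2
 \qquad(\lambda^3=\mu^3=1).
\end{gathered}
\]
\end{remark}

\appendix
\section{Expansions for the two identities}
\label{app:expansions}

We keep the notation \(z=v^6\), \(s=1-z\) and \(\xi=vx\).

\paragraph{The cubic factor.}
Put
\[
 p=4v^3-\epsilon,\qquad q=-4v-\epsilon v^4,\qquad x'=x-4\epsilon v^2.
\]
Then \(x-x_{\lambda,\epsilon}=x'-\lambda p-\lambda^2q\), so the left side of \eqref{eq:identity-one} is \(x'^3-3pqx'-p^3-q^3\). Using \(\epsilon^2=2\), we find
\begin{align*}
 x'^3&=x^3-12\epsilon v^2x^2+96v^4x-128\epsilon z,\\
 pq&=-14v^4+4\epsilon vs,\\
 -3pqx'&=42v^4x+96v^3s-12\epsilon vsx-168\epsilon z,\\
 -p^3-q^3&=40v^3s+2\epsilon(1+48z+z^2).
\end{align*}
The sum of the first, third and fourth lines is
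\[
 x^3+138v^4x+136v^3s-\epsilon\bigl(12\xi^2+12s\xi-2(1-100z+z^2)\bigr).
\]
Since \(1-100z+z^2=s^2-98z\), this is \(G_0-\epsilon G_1\).

\paragraph{The quadratic remainder.}
We have
\[
 P-G_0=-144v^3(\xi+2s),\qquad v^3(P+G_0)=2(\xi^3+66z\xi-8zs).
\]
One eighth of the left side of \eqref{eq:identity-two} is therefore
\[
 (6\xi^2+6s\xi-s^2+98z)^2-36(\xi+2s)(\xi^3+66z\xi-8zs).
\]
The terms in \(\xi^4\) and \(\xi^3\) cancel, leaving
\[
 24(s^2-50z)\,\xi^2-12s(s^2+274z)\,\xi+(s^2-98z)^2+576zs^2.
\]
The following table compares these coefficients with those of \(L_1^2-3L_2^2\), computed from \eqref{eq:short-data}.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}cll@{}}
\toprule
term & coefficient in \(L_1^2-3L_2^2\) & common value\\
\midrule
\(\xi^2\) & \(36(1-11z)^2-12(1+19z)^2\) & \(24(1-52z+z^2)\)\\
\(\xi\) & \(-12(1-11z)(1+188z+7z^2)-24z(1+19z)(47+2z)\) & \(-12(1+271z-271z^2-z^3)\)\\
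\(1\) & \((1+188z+7z^2)^2-12z^2(47+2z)^2\) & \(1+376z+8850z^2+376z^3+z^4\)\\
\bottomrule
\end{tabular}
\end{center}
This proves \eqref{eq:identity-two}.

\section*{List of notation}
\addcontentsline{toc}{section}{List of notation}
\begingroup\small
\renewcommand{\arraystretch}{1.15}
\noindent
\begin{tabular}{@{}p{.17\linewidth}p{.62\linewidth}p{.14\linewidth}@{}}
\toprule
\(P,\ \ell_\pm,\ f\) & The cubic, the two linear polynomials, and the sextic \(P^2-4\ell_+\ell_-\). & Def.~\ref{def:admissible}\\
\(x_j,\ D_j\) & The roots of \(f\) and the corresponding sections. & Lem.~\ref{lem:sections}\\
\(W,\ X\) & The Weierstrass model over \(B\) and its small resolution. & \S\,\ref{sec:resolution}\\
\(\pi,\ \varphi\) & The elliptic fibration \(X\to B\) and the K3 fibration \(X\to\PP^1_v\). & Thm.~\ref{thm:resolution}\\
\(W_v,\ W^t\) & The fibres of \(W\) over \(\PP^1_v\) and over \(\PP^1_t\). & \S\S\,\ref{sec:resolution}--\ref{sec:monodromy}\\
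\(\sigma,\ \Lambda\) & The automorphism of order four and its coinvariant lattice. & Lem.~\ref{lem:coinvariant}\\
\bottomrule
\end{tabular}
\endgroup

\end{document}
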